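\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[A fibrewise Chow lemma]{A fibrewise Chow lemma for Moishezon families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Moishezon family of compact complex spaces over a disc, with normal total space and connected fibres. We prove that, near the origin, $X$ is fibrewise bimeromorphic to a flat projective family, however singular its central fibre may be. This answers a question of Koll\'ar and refutes, for germs of families, his conjectural counterexample. The main step is a contraction theorem, valid also in positive and mixed characteristic: any proper subset of the components of the central fibre of a projective family can be removed, projectively, at the cost of blowing up finitely many points of the general fibre.
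\end{abstract}

\subjclass[2020]{14D06, 14E05, 32G05, 12J20}
\keywords{Moishezon morphism, projective model, contraction, Gauss valuation}

\maketitle

\section{Introduction}

Throughout, $\Delta\subset\C$ is a disc centred at $0$, with coordinate $t$. All questions are local at $0$, so $\Delta$ may be replaced by a smaller disc. A {\it family} is a flat proper surjective holomorphic map $X\to\Delta$ whose fibres $X_t$ are connected of pure dimension $n\ge1$. It is {\it Moishezon} if it is bimeromorphic over $\Delta$ to a projective morphism. A bimeromorphic map $X\dashrightarrow Y$ over $\Delta$ between two families is {\it fibrewise bimeromorphic} if it is an isomorphism between Zariski open subsets of $X$ and $Y$ that are dense in every fibre. It then induces a bimeromorphic map $X_t\dashrightarrow Y_t$ for each $t$, including $t=0$.

Chow's lemma makes a Moishezon family projective by blowing up, and in doing so usually adds components to $X_0$. The first aim of this paper (Theorem \ref{ThA} and Corollary \ref{Cor1}) is to show that the added components can always be avoided.

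The second aim (Theorem \ref{ThB} and its general form, Theorem \ref{ThC}) is to remove prescribed components from the central fibre of a projective family. This is what proves the first result. It also has a consequence for valued function fields (Corollary \ref{Cor2}).

Among earlier results, the closest is due to Koll\'ar \cite[Theorem 28]{Ko}. Using the minimal model program, he obtained a fibrewise bimeromorphic projective model when $X_0$ is irreducible, log terminal and not uniruled; his model again has a log terminal central fibre. Chen, Rao and Tsai \cite{CRT} gave criteria for a bimeromorphic map to be fibrewise bimeromorphic, under hypotheses such as non-uniruledness or non-negative Kodaira dimension. For families of curves over a henselian discrete valuation ring, the possibility of contracting any proper subset of the components is classical \cite[\S 6.7]{BLR}.

We turn to the two problems that we settle. Both are from \cite[26--27]{Ko}.

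\begin{question}\label{Q}
Is every Moishezon family fibrewise bimeromorphic to a projective family?
\end{question}

Koll\'ar expected a negative answer for very singular central fibres, and proposed the following example. Take a smooth projective family $P\to\Delta$ of Picard number one such that $P_0$ has larger Picard number. Let $Z\subset P_0$ be a smooth ample divisor whose class is not proportional to the polarization. Blow up $Z$ in $P$, and then contract the strict transform of $P_0$ to a point. The result is a normal, non-projective Moishezon family $X\to\Delta$ with irreducible central fibre.

\begin{conjecture}\label{Conj} (cf.~\cite[Conjecture 27.1]{Ko})
In most cases, this family is not fibrewise bimeromorphic to a projective family.
\end{conjecture}

Our main results are the next two theorems. The first has no hypothesis on the singularities, the number of components or the Kodaira dimension of $X_0$.

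\begin{theorem}\label{ThA}
Let $X\to\Delta$ be a Moishezon family with $X$ normal. After shrinking $\Delta$, there is a projective family $Y\to\Delta$, fibrewise bimeromorphic to $X$, such that $Y$ is normal and $Y_t$ is smooth for $t\ne0$.
\end{theorem}

In the second theorem, the components to be removed are arbitrary. They may all be of general type while the one that we keep is rational.

\begin{theorem}\label{ThB}
Let $X\to\Delta$ be a projective family with $X$ normal, and let $S$ be a non-empty set of irreducible components of $X_0$. After shrinking $\Delta$, there are a projective family $Y\to\Delta$ with $Y$ normal and a bimeromorphic map $X\dashrightarrow Y$ over $\Delta$ with the following properties.
\begin{itemize}
\item[(1)] The map is an isomorphism at a general point of each member of $S$, and the transforms of these members are all the components of $Y_0$.
\item[(2)] For $t\ne0$, the map identifies $Y_t$ with the blowup of $X_t$ at finitely many smooth points.
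\end{itemize}
\end{theorem}

Normality is not needed when the fibres are {\it integral}, that is, reduced and irreducible.

\begin{corollary}\label{Cor1}
After shrinking $\Delta$, every Moishezon family of integral $n$-dimensional spaces is fibrewise bimeromorphic to a family of integral hypersurfaces in $\PP^{n+1}$. In particular, near $0$, Conjecture \ref{Conj} fails for every choice of $P$ and $Z$.
\end{corollary}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $k$. The {\it Gauss valuation} of $K(x_1,\dots,x_n)$ assigns to a polynomial the least valuation of its coefficients. For $n=1$, the statement below is known as the uniqueness property of valued function fields; see \cite{Po} and \cite{GMP}. We do not know of an earlier proof for $n\ge2$.

\begin{corollary}\label{Cor2}
Suppose that $R$ is excellent and henselian and that $k$ is algebraically closed. Let $\mathcal K/K$ be a finitely generated regular field extension of transcendence degree $n\ge1$. Let $v_1,\dots,v_r$ $(r\ge1)$ be extensions to $\mathcal K$ of the valuation of $K$, whose residue fields have transcendence degree $n$ over $k$.

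Then $\mathcal K/K$ has a transcendence basis $x_1,\dots,x_n$ such that $v_1,\dots,v_r$ are exactly the extensions to $\mathcal K$ of the Gauss valuation of $K(x_1,\dots,x_n)$.
\end{corollary}

\begin{remark}\label{rem}
(1) The blowup in Theorem \ref{ThB} (2) cannot be omitted, already for $n=2$; see Example \ref{ex}. The obstruction there is an irrational nef threshold. Boucksom and Jonsson \cite{BJ} used irrationality of this kind, which goes back to Cutkosky, to produce non-archimedean Green's functions that do not come from models.

(2) Our method gives no control of the singularities of $Y_0$. We therefore make no claim about \cite[Conjecture 5]{Ko}, which asks for $Y_0$ to be canonical or log terminal when $X_0$ is.

(3) The freedom to shrink $\Delta$ is used in an essential way, through Hensel's lemma. Over a non-henselian discrete valuation ring, the contraction theorem is false even for curves \cite[\S 6.7]{BLR}.
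\end{remark}

\begin{setup}
{\bf On the method.}
We look for a rational map $(s_0:\dots:s_n)$ to $\PP^n$ under which the members of $S$ are the only vertical divisors, on any model, that dominate $\PP^n$. The family $Y$ is then the normalization of $\PP^n\times\Delta$ in the function field of $X$.

First we find a polarized model on which almost all of the degree of the central fibre lies on $S$ (Lemma \ref{conc}). This is an algebraic approximation to a solution of the non-archimedean Monge--Amp\`ere equation with mass on $S$ (cf.~\cite{BFJ}). The remaining degree need not vanish on any such model, and removing it is the main point.

Take $n$ general sections $s_1,\dots,s_n$ of a high power of the polarization. Their common zeros on the general fibre outnumber the dimension of the space of sections, by a factor of about $n!$. But only a small fraction of these zeros specialize to the unwanted components, and Hensel's lemma splits this fraction off from the rest. So there is room for one more section $s_0$ that vanishes on these zeros and on the unwanted components. We must also keep $s_0$ non-zero at the limits of all the other zeros, since otherwise new components could appear. As in Castelnuovo's general position arguments, we achieve this by taking $s_1,\dots,s_n$ generic: the limits on a given component then form a single closed point.
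\end{setup}

\section{Preliminary results}

\begin{setup}\label{not}
{\bf Notation and conventions}
\begin{itemize}
\item[(i)] $R$ is an excellent henselian discrete valuation ring, with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. The characteristics are arbitrary. The ring $\C\{t\}$ of convergent power series is an example.

\item[(ii)] A {\it model} is a normal integral scheme $X$, flat and projective over $R$, whose generic fibre $X_K$ is geometrically integral of dimension $n\ge1$. Then $H^0(X,\OO_X)=R$, and the special fibre $X_k$ has pure dimension $n$. We write $K(X)$ for the function field.

\item[(iii)] A {\it component} $F$ of $X_k$ is an irreducible component with its reduced structure. It defines a valuation $\ord_F$ of $K(X)$, and $e_F:=\ord_F(t)$ is its multiplicity. Components on birational models are identified when they define the same valuation. For a line bundle $L$ on $X$, flatness gives
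\begin{equation}\label{degree}
(L_K^n)=\sum_F e_F\,(L^n\cdot F).
\end{equation}

\item[(iv)] For sections $s_1,\dots,s_r$ of a line bundle, $(s_1,\dots,s_r)$ denotes the ideal sheaf that they generate.

\item[(v)] Let $E$ be an $n$-dimensional projective variety over $k$ and $D$ a line bundle on it. A {\it graded linear series} is a graded $k$-subalgebra $\bigoplus W_m$ of $\bigoplus H^0(E,D^{\otimes m})$. Its {\it volume} is $\vol(W_\bullet):=\limsup_m n!\dim W_m/m^n$.
\end{itemize}
\end{setup}

Besides the usual Bertini theorems \cite[\S 6]{Jo}, we quote three results.

\begin{proposition}\label{known}
\begin{itemize}
\item[(1)] Let $(\OO,\mm)$ be a normal excellent local domain. Let $w,w'$ be discrete valuations of its fraction field, centred at $\mm$, whose residue fields have transcendence degree $\dim\OO-1$ over $\OO/\mm$. Then there is a constant $C$ such that $w(f)\le C\,w'(f)$ for all non-zero $f\in\OO$.

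\item[(2)] Let $W_\bullet$ be a graded linear series on $E$ as in \ref{not} (v). Suppose that for all $p\gg0$, the space $W_p$ maps $E$ birationally onto a variety $E_p\subseteq\PP(W_p)$. Then for every $\varepsilon>0$ and all sufficiently large $p$,
$$\deg E_p\ge p^n\,(\vol(W_\bullet)-\varepsilon).$$

\item[(3)] Let $T\subseteq\PP^N$ be a closed subvariety of dimension at least $2$ over an algebraically closed field, and let $m\ge2$. The hypersurfaces of degree $m$ whose intersection with $T$ is not irreducible of dimension $\dim T-1$ form a set of codimension at least $m-1$.
\end{itemize}
\end{proposition}

\begin{proof}
A normal excellent local domain is analytically irreducible, so (1) is Izumi's theorem in the form given by Rees \cite{Re}; see also \cite[\S 1]{HS}. Assertion (2) is Fujita approximation for graded linear series \cite[Theorem 3.5]{LM}, since the homogeneous coordinate ring of $E_p$ is the algebra generated by $W_p$. Assertion (3) is contained in \cite[Th\'eor\`eme 1.3]{Be}.
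\end{proof}

The next two lemmas describe general linear sections of the special and the generic fibre.

\begin{lemma}\label{special}
Let $X$ be a model, $H$ a very ample line bundle on it, and $M:=H^0(X,H)$. Let $k'$ be the function field of the affine space $(M\otimes k)^n$, and let $s_1,\dots,s_n\in M\otimes k'$ be the generic $n$-tuple. Let $B_0\subset X_{k'}$ be its zero scheme.
\begin{itemize}
\item[(1)] $B_0$ is finite. It has exactly one point $\beta_F$ for each component $F$ of $X_k$. This point lies over the generic point of $F$, and
$$\dim_{k'}\OO_{B_0,\beta_F}=e_F\,(H^n\cdot F).$$
\item[(2)] If $M\to H^0(F,H)$ is surjective, then the evaluation map $M\otimes k'\to H\otimes k(\beta_F)$ has rank at least $h^0(F,H)-n$ over $k'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The universal zero scheme $I\subset X_k\times(M\otimes k)^n$ is a vector bundle over $X_k$, because $M$ generates $H$. Its restriction $I_F$ to $F$ is integral, has the same dimension as $(M\otimes k)^n$, and surjects onto that space. So the generic fibre of $I_F$ is the spectrum of the function field of $I_F$. This is the point $\beta_F$. It is a reduced zero-dimensional linear section of $F_{k'}$ lying in the smooth locus, so $[k(\beta_F):k']=(H^n\cdot F)$. Finally, $\OO_{B_0,\beta_F}$ is the local ring of $I$ at the generic point of $I_F$, which has length $e_F$.

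(2) Let $F_j\subseteq F_{k'}$ be the zero scheme of $s_1,\dots,s_j$. By Bertini's theorem $F_j$ is geometrically integral for $j<n$, and we have just seen that $F_n=\Spec k(\beta_F)$. Suppose that $s\in H^0(F,H)\otimes k'$ vanishes on $F_j$ for some $j\ge1$. Then $s/s_j$ is a regular function on $F_{j-1}$, hence a constant $c\in k'$. Thus $s-cs_j$ vanishes on $F_{j-1}$. By descending induction, a section that vanishes at $\beta_F$ is a linear combination of $s_1,\dots,s_n$ on $F_{k'}$. This gives (2).
\end{proof}

\begin{lemma}\label{general}
Let $V\subseteq\PP^N$ be a closed subvariety of dimension $n\ge1$ over an algebraically closed field. Let $m>n$ be such that the forms of degree $m$ surject onto $H^0(V,\OO(m))$. Then a general $n$-tuple $s_1,\dots,s_n\in H^0(V,\OO(m))$ has the following properties.
\begin{itemize}
\item[(1)] Its zero scheme is finite, reduced and contained in the smooth locus of $V$.
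\item[(2)] For every $a=(a_1:\dots:a_n)\in\PP^{n-1}$, the set
$$C_a:=\{a_is_j=a_js_i\ \text{ for all } i,j\}\subseteq V$$
is an irreducible curve.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (1) is Bertini's theorem, and (2) is clear if $n=1$. Let $n\ge2$. Apply Proposition \ref{known} (3) to $V$ and then to its successive irreducible sections, taken with their reduced structure. We find that the $(n-1)$-tuples which do not cut out an irreducible curve form a constructible set of codimension at least $m-1$.

For fixed $a$, the set $C_a$ is cut out by $n-1$ independent linear combinations of $s_1,\dots,s_n$. So the $n$-tuples for which (2) fails at $a$ have codimension at least $m-1$. Letting $a$ vary in $\PP^{n-1}$, we obtain a set of codimension at least $m-n>0$.
\end{proof}

We now move almost all of the degree onto a given set of components.

\begin{lemma}\label{conc}
Let $X$ be a model and $S$ a non-empty set of components of $X_k$. Then there are a model $X'$ with $X'_K=X_K$ and a very ample line bundle $L$ on $X'$ such that every $E\in S$ is a component of $X'_k$ and satisfies
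\begin{equation}\label{small}
(L^n\cdot E)>(n!+1)\,\delta,\qquad\text{where}\quad\delta:=\sum_{F\notin S}e_F\,(L^n\cdot F).
\end{equation}
The sum is over the components of $X'_k$ that are not in $S$.
\end{lemma}

\begin{proof}
Fix a very ample line bundle $A$ on $X$, and put $d:=(A_K^n)$. Define
$$\Lambda_m:=\{s\in H^0(X_K,A^{\otimes m})\ :\ \ord_E(s)\ge0\ \text{ for all } E\in S\}.$$
These $R$-modules form a graded algebra, and $\Lambda_m\supseteq H^0(X,A^{\otimes m})$.

\smallskip
{\it Step 1. There is an integer $c>0$ such that $t^{cm}\Lambda_m\subseteq H^0(X,A^{\otimes m})$ for all $m\ge1$.}

Let $\OO$ be the localization of the normal domain $\bigoplus_{m\ge0}H^0(X,A^{\otimes m})$ at the maximal ideal generated by $t$ and the elements of positive degree. It is excellent of dimension $n+2$. For each component $F$, the formula
$$w_F\Big(\sum_m f_m\Big):=\min_m\,\big(\ord_F(f_m)+m\big)\qquad(f_m\text{ of degree }m)$$
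defines a discrete valuation centred at the maximal ideal. Its residue field is a simple transcendental extension of $k(F)$, so it has transcendence degree $n+1$ over $k$. By Proposition \ref{known} (1), there is a constant $C$ with $w_E\le C\,w_F$ on $\OO$ for all components $E,F$.

Let $0\ne s\in\Lambda_m$, and let $a\ge0$ be the least integer such that $t^as$ is regular on $X$. If $a>0$, then $\ord_F(t^as)<e_F$ for some $F$, since $X$ is normal. For $E\in S$ we then have
$$a\le w_E(t^as)\le C\,w_F(t^as)\le C(e_F+m).$$
This proves Step 1. In particular, $\Lambda_m$ is a free $R$-module of rank $h^0(X_K,A^{\otimes m})$.

\smallskip
{\it Step 2. The restricted series.}

For $E\in S$, let $W^E_m$ be the image of $\Lambda_m$ in the space of rational sections of $A^{\otimes m}|_E$. Let $I_F$ denote the ideal sheaf of a component $F$. For $b\gg0$, the sheaf $A^{\otimes b}\otimes\prod_{F\ne E}I_F^{ce_F}$ is globally generated. So there is $\sigma\in H^0(X,A^{\otimes b})$ with $\ord_E\sigma=0$ and $\ord_F\sigma\ge ce_F$ for $F\ne E$. By Step 1, all elements of $\sigma^m\Lambda_m$ are regular on $X$.

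Hence multiplication by the powers of $\sigma$ identifies $W^E_\bullet$ with a graded linear series of $A^{\otimes(b+1)}|_E$. Since $W^E_m$ contains the restriction of $H^0(X,A^{\otimes m})$, it defines a birational map for every $m\ge1$, and
$$\vol(W^E_\bullet)\ge(A^n\cdot E)\ge1.$$

We claim that
\begin{equation}\label{mass}
\sum_{E\in S}e_E\vol(W^E_\bullet)\ge d.
\end{equation}
For $E\in S$ and $0\le j<e_E$, consider the $k$-vector space
$$G^{E,j}_m:=\{s\in\Lambda_m:\ord_Es\ge j\}\,/\,\{s\in\Lambda_m:\ord_Es>j\}.$$
An element $s\in\Lambda_m$ lies in $t\Lambda_m$ exactly when $\ord_Es\ge e_E$ for all $E\in S$. Therefore
$$h^0(X_K,A^{\otimes m})=\dim_k\Lambda_m/t\Lambda_m\le\sum_{E\in S}\ \sum_{j=0}^{e_E-1}\dim_kG^{E,j}_m .$$
Fix $b'\gg0$. By global generation again, for each pair $(E,j)$ there is $\tau\in H^0(X,A^{\otimes b'})$ with $\ord_E\tau=e_E-j$ and $\ord_F\tau\ge e_F$ for $F\ne E$. Multiplication by $\tau/t$ embeds $G^{E,j}_m$ in $W^E_{m+b'}$. Thus
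$$h^0(X_K,A^{\otimes m})\le\sum_{E\in S}e_E\dim W^E_{m+b'},$$
and (\ref{mass}) follows on letting $m\to\infty$.

\smallskip
{\it Step 3. The model.}

Let $0<\varepsilon<1$. Choose $p$ so large that Proposition \ref{known} (2) applies to all $W^E_\bullet$ with $E\in S$. Embed $X_K$ in the generic fibre of $\PP(\Lambda_p)$, and let $X'$ be the normalization of its closure. As $R$ is excellent, $X'$ is a model, and $X'_K=X_K$. The pullback $L$ of $\OO(1)$ is ample, and $(L_K^n)=p^nd$.

For $E\in S$, the centre of $\ord_E$ on $\PP(\Lambda_p)$ is the $n$-dimensional image $E_p$ of $E$ under $W^E_p$. So its centre on $X'$ is a component of $X'_k$. The local ring of this component is a discrete valuation ring, hence equals that of $E$. Thus $E$ is a component of $X'_k$, and on $X'$ we have
$$(L^n\cdot E)\ge\deg E_p\ge p^n(\vol(W^E_\bullet)-\varepsilon)\ge p^n(1-\varepsilon).$$
By (\ref{degree}) and (\ref{mass}),
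$$\delta=p^nd-\sum_{E\in S}e_E\,(L^n\cdot E)\le p^n\varepsilon\sum_{E\in S}e_E.$$
So (\ref{small}) holds if $\varepsilon$ is small enough. It is preserved when $L$ is replaced by a very ample power.
\end{proof}

\section{Proofs of the theorems}

All the results of the Introduction will follow from the next theorem, in which $R$ is as in \ref{not} (i).

\begin{theorem}\label{ThC}
Let $X$ be a model over $R$, and $S$ a non-empty set of components of $X_k$. Then there is a model $Y$ with $K(Y)=K(X)$ such that:
\begin{itemize}
\item[(1)] the set of components of $Y_k$ is $S$;
\item[(2)] $Y_K$ is the blowup of $X_K$ along a finite \'etale $K$-subscheme of its smooth locus;
\item[(3)] there is a finite surjective $R$-morphism $Y\to\PP^n_R$.
\end{itemize}
\end{theorem}

{\it We begin the proof of Theorem \ref{ThC}.}
By Lemma \ref{conc}, we may assume that $X$ carries a very ample line bundle $L$ satisfying (\ref{small}). Let $Z$ be the reduced union of the components that are not in $S$; it may be empty. As $m\to\infty$,
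$$h^0(E,L^{\otimes m})=\frac{(L^n\cdot E)}{n!}\,m^n+O(m^{n-1}),\qquad
h^0(Z,L^{\otimes m})\le\frac{\delta}{n!}\,m^n+O(m^{n-1}).$$
Fix $m\gg0$, and put $H:=L^{\otimes m}$ and $M:=H^0(X,H)$. Then Lemma \ref{general} applies to the geometric generic fibre $X_{\overline K}$. Moreover, for every $E\in S$ the map $M\to H^0(E,H)$ is surjective, and (\ref{small}) gives
\begin{equation}\label{room}
h^0(E,H)-n>g,\qquad\text{where}\quad g:=h^0(Z,H)+m^n\delta.
\end{equation}

\begin{lemma}\label{sections}
There are sections $s_0,s_1,\dots,s_n\in M$ with the following properties.
\begin{itemize}
\item[(a)] $s_0$ vanishes on $Z$.
\item[(b)] At every point of $Z$, a local equation of $s_0$ belongs to the ideal $(s_1,\dots,s_n)$ of $\OO_X$.
\item[(c)] $s_0,\dots,s_n$ have no common zero on any $E\in S$.
\item[(d)] $s_1,\dots,s_n$ have only finitely many common zeros on $X_k$.
\item[(e)] $s_1,\dots,s_n$ satisfy the conclusions of Lemma \ref{general} on $X_{\overline K}$.
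\end{itemize}
\end{lemma}

\begin{proof}
We first obtain (a)--(d) over an extension of $R$, and then specialize.

Let $U$ be the affine space over $R$ that parametrizes $n$-tuples of elements of $M$, and let $\eta$ be the generic point of $U_k$. Let $R'$ be the henselization (not the strict henselization) of $\OO_{U,\eta}$. It is a discrete valuation ring with uniformizer $t$, and its residue field is the field $k'$ of Lemma \ref{special}. Let $s_1,\dots,s_n\in M\otimes R'$ be the universal tuple, and $B\subset X_{R'}$ its zero scheme.

The scheme $B$ is proper over $R'$, and its special fibre is the finite scheme $B_0$ of Lemma \ref{special}. Hence $B$ is finite over $R'$. Since $R'$ is henselian, $B$ is the disjoint union of the local schemes $B_F:=\Spec\OO_{B,\beta_F}$. Put
$$B^*:=\coprod_{F\notin S}B_F .$$
By Lemma \ref{special} (1) and Nakayama's lemma, the $R'$-module $H^0(B^*,H)$ is generated by $\sum_{F\notin S}e_F(H^n\cdot F)=m^n\delta$ elements. So the target of the restriction map
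$$\rho:M\otimes R'\longrightarrow H^0(Z_{k'},H)\oplus H^0(B^*,H)$$
is generated by $g$ elements. Since $R'$ is a principal ideal domain, the image of $\rho$ is also generated by $g$ elements. It follows that the image $N$ of $\ker\rho$ in $M\otimes k'$ has codimension at most $g$.

Let $E\in S$. By Lemma \ref{special} (2) and (\ref{room}), the elements of $M\otimes k'$ that vanish at $\beta_E$ form a subspace of codimension greater than $g$. This subspace cannot contain $N$. As $k'$ is infinite, there is therefore a section $s_0\in\ker\rho$ that is non-zero at $\beta_E$ for every $E\in S$.

These sections satisfy (a)--(d) on $X_{R'}$. Indeed, (a) and (d) are clear. The points of $B$ on $Z_{k'}$ are the $\beta_F$ with $F\notin S$, and $s_0$ vanishes on the schemes $B_F$ for these $F$. At the other points of $Z_{k'}$, the ideal $(s_1,\dots,s_n)$ is the unit ideal. This gives (b). The only point of $B$ on $E_{k'}$ is $\beta_E$, which gives (c).

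We now specialize. By the construction of the henselization, $s_0$ is defined on an \'etale $U$-scheme $U'$ of finite type, having a point $\eta'$ over $\eta$ with residue field $k'$. After shrinking $U'$ around $\eta'$, we may assume that $U'_k$ is integral with generic point $\eta'$. Then $s_0$ vanishes on $Z\times U'_k$. Consider the following closed subsets of $X_k\times U'_k$:
\begin{itemize}
\item the intersection of $Z\times U'_k$ with the support of the coherent sheaf $(s_0,\dots,s_n)/(s_1,\dots,s_n)$ on $X\times_RU'$;
\item the common zeros of $s_0,\dots,s_n$ on $E\times U'_k$, for $E\in S$;
\item the locus where the zero scheme of $s_1,\dots,s_n$ is not quasi-finite over $U'_k$.
\end{itemize}
None of them meets the fibre over $\eta'$; for the first, note that $\OO_{U',\eta'}\to R'$ is faithfully flat. Their images in $U'_k$ are closed, because $X_k$ is proper, and we remove these images from $U'$. Now every $R$-point of $U'$ yields sections in $M$ that satisfy (a)--(d).

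Since $k$ is algebraically closed, $U'_k$ has a $k$-point $u'$. Let $u\in U(k)$ be its image. Since $R$ is henselian, every $R$-point of $U$ that reduces to $u$ lifts to an $R$-point of $U'$ through $u'$. These $R$-points of $U$ form a coset of $tM^n$ in $M^n$, which is Zariski dense in $U_{\overline K}$. So one of them satisfies (e) as well.
\end{proof}

Fix sections as in Lemma \ref{sections}. From now on, $B\subset X$ denotes the zero scheme of $s_1,\dots,s_n$, and $\Sigma\subseteq B$ that of $s_0,\dots,s_n$. By (d), $B$ is finite over $R$, hence a disjoint union of local schemes. By (b) and (c), $\Sigma$ is the union of those whose closed point lies on $Z$. In particular, $\Sigma$ is open and closed in $B$.

For $E\in S$, the map $(s_0:\dots:s_n):E\to\PP^n_k$ is a morphism by (c). It is finite because $H$ is ample, and hence it is surjective. So the functions
$$x_j:=s_j/s_0\in K(X)\qquad(1\le j\le n)$$
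are units at the generic point of $E$, with residues algebraically independent over $k$. Consequently, $x_1,\dots,x_n$ is a transcendence basis of $K(X)/K$, and $\ord_E/e_E$ extends the Gauss valuation of $K(x_1,\dots,x_n)$.

\begin{lemma}\label{gauss}
Every extension $w$ of the Gauss valuation to $K(X)$ is equal to $\ord_E/e_E$ for some $E\in S$.
\end{lemma}

\begin{proof}
We have $w(x_j)=0$, and the residues $\overline x_1,\dots,\overline x_n$ are algebraically independent over $k$. Let $y\in X_k$ be the centre of $w$. Trivialize $H$ at $y$, so that the $s_j$ become elements of $\OO_{X,y}$ with $w(s_0)=\dots=w(s_n)$.

Suppose that $y\in\Sigma$. Then $y$ is a closed point of $Z$, with residue field $k$. By (b), $s_0=\sum_{j\ge1}a_js_j$ with $a_j\in\OO_{X,y}$. Dividing by $s_0$ and taking residues, we get $1=\sum a_j(y)\,\overline x_j$. This contradicts algebraic independence.

So $y\notin\Sigma$, and one of the $s_j$ is a unit at $y$. Since they all have the same value, all of them are units. By (a), $y\notin Z$. Moreover $x_j\in\OO_{X,y}$, so the residue field of $y$ has transcendence degree $n$ over $k$. Hence $y$ is the generic point of some $E\in S$. The valuation ring of $w$ dominates the discrete valuation ring $\OO_{X,y}$, and therefore equals it.
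\end{proof}

By (e), $\Sigma_K$ is \'etale over $K$ and lies in the smooth locus of $X_K$. So the blowup $\widetilde X_K$ of $X_K$ along $\Sigma_K$ is normal. The sections $s_0,\dots,s_n$ define a morphism $\varphi:\widetilde X_K\to\PP^n_K$.

\begin{lemma}\label{finite}
The morphism $\varphi$ is finite.
\end{lemma}

\begin{proof}
We first observe that $B_K\ne\Sigma_K$. Take $E\in S$. The $n$ sections $s_1,\dots,s_n$ of $H$ have a common zero at some closed point $y\in E$, and $y\notin\Sigma$ by (c). Since $\dim\OO_{X,y}=n+1$, the scheme $B$ has positive dimension at $y$. By (d), $y$ is then a specialization of a point of $B_K$, and that point is not in $\Sigma$.

Now work over $\overline K$, and choose a point $b$ of $B_{\overline K}\setminus\Sigma_{\overline K}$. Then $\varphi(b)=(1:0:\dots:0)$. We show that $\varphi$ contracts no curve.

At a point of $\Sigma_{\overline K}$, the sections $s_1,\dots,s_n$ are local coordinates. So they induce homogeneous coordinates on the exceptional divisor over that point, and no curve in this divisor is contracted.

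Suppose that $\varphi$ maps the strict transform of an irreducible curve $\Gamma\subseteq X_{\overline K}$ to a point $(a_0:\dots:a_n)$. Since $B_{\overline K}$ is finite, $a:=(a_1,\dots,a_n)$ is non-zero, and $\Gamma\subseteq C_a$. By (e), $C_a$ is an irreducible curve, so $\Gamma=C_a$. But $b\in C_a$, and hence $(a_0:\dots:a_n)=\varphi(b)=(1:0:\dots:0)$. This is a contradiction.
\end{proof}

We can now finish. Let $Y$ be the normalization of $\PP^n_R$ in the finite extension $K(X)$ of $K(x_1,\dots,x_n)$. Since $R$ is excellent, $Y$ is finite over $\PP^n_R$. So $Y$ is a model, and (3) holds. The components of $Y_k$ correspond to the points over the generic point of $\PP^n_k$, that is, to the extensions of the Gauss valuation. Thus Lemma \ref{gauss} gives (1). By Lemma \ref{finite}, the normal variety $\widetilde X_K$ is the normalization of $\PP^n_K$ in $K(X)$, which gives (2). {\it The proof of Theorem \ref{ThC} is complete.}

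\medskip
Here is the algebraic counterpart of Theorem \ref{ThA}.

\begin{corollary}\label{Cor3}
Let $X$ be a normal integral algebraic space, flat and proper over $R$, whose generic fibre is geometrically integral of positive dimension. Then there is a model $Y$ such that $X$ and $Y$ have $R$-isomorphic open subspaces which are dense in every fibre.
\end{corollary}

\begin{proof}
Chow's lemma \cite[IV.3.1]{Kn} and normalization give a model $X'$ with a proper birational morphism $X'\to X$. This is an isomorphism over the points of codimension one. Apply Theorem \ref{ThC} to $X'$ and the strict transforms of the components of $X_k$.
\end{proof}

\begin{setup}
{\bf Proof of Theorems \ref{ThB} and \ref{ThA}}
\end{setup}

Let $X\to\Delta$ be as in Theorem \ref{ThB}, and let $R=\C\{t\}$. By the relative form of Chow's theorem, the germ of $X\subseteq\PP^N\times\Delta$ along $X_0$ is defined by homogeneous polynomials with coefficients in $R$. They define a flat projective $R$-scheme $\mathcal X$ with special fibre $X_0$. At points of $X_0$, the spaces $\mathcal X$ and $X$ have the same completed local rings, so $\mathcal X$ is normal. The generic fibre of $\mathcal X$ is geometrically connected, because the fibres $X_t$ are connected. As the characteristic is zero, it is geometrically integral. Thus $\mathcal X$ is a model.

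Apply Theorem \ref{ThC}. The resulting model, the birational map and the centre of the blowup are described by finitely many convergent power series. Hence they define the corresponding analytic objects over a smaller disc. After shrinking once more, the analytic family $Y$ is normal. Over the punctured disc, it is the blowup of $X$ along an unramified multisection contained in the smooth locus of $X\to\Delta$. Theorem \ref{ThB} follows.

Now let $X\to\Delta$ be as in Theorem \ref{ThA}. By Hironaka's Chow lemma \cite{Hi} and resolution of singularities, after shrinking $\Delta$ there is a proper bimeromorphic morphism $\mu:X'\to X$, where $X'$ is a manifold projective over $\Delta$. Since $X$ is normal, $\mu$ has connected fibres and is an isomorphism outside a subset of $X$ of codimension at least two. That subset is nowhere dense in every fibre. Shrinking further, we may assume that for $t\ne0$ the fibre $X'_t$ is smooth, hence irreducible.

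Apply Theorem \ref{ThB} to $X'$, taking for $S$ the strict transforms of the components of $X_0$. The composite $X\dashrightarrow X'\dashrightarrow Y$ is an isomorphism at a general point of every component of every fibre of $X$, and the same holds for its inverse. For $t\ne0$, the fibre $Y_t$ is a blowup of the manifold $X'_t$ at finitely many points, so it is smooth. Theorem \ref{ThA} follows.

\begin{setup}
{\bf Proof of Corollaries \ref{Cor1} and \ref{Cor2}}
\end{setup}

Let $X\to\Delta$ be a family with integral fibres. The total space is smooth at the smooth points of the fibres. So the normalization of $X$ is a family, fibrewise bimeromorphic to $X$. If $X$ is Moishezon, we may therefore replace it, by Theorem \ref{ThA}, with a normal projective family $Y\subseteq\PP^N\times\Delta$, where $N\ge n+1$. The fibre $Y_0$ is irreducible and generically reduced. It has no embedded points, being a Cartier divisor on a normal space. So $Y_0$ is integral, say of degree $D$.

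A general linear projection to $\PP^{n+1}$ maps $Y_0$ finitely and birationally onto an integral hypersurface of degree $D$. After shrinking $\Delta$, it defines a finite map of $Y$ onto a hypersurface $Y'\subset\PP^{n+1}\times\Delta$. The fibres of $Y'$ have degree $D/\deg(Y/Y')$, and $Y'_0$ contains an integral hypersurface of degree $D$. Hence $\deg(Y/Y')=1$ and $Y'_0$ is integral. The nearby fibres of $Y'$ are then integral too, and $Y\to Y'$ is the normalization. By the previous paragraph, it is fibrewise bimeromorphic.

The family in Conjecture \ref{Conj} has normal total space. Its central fibre is irreducible of multiplicity one, hence integral, and its other fibres are smooth. So the above applies to it, and Corollary \ref{Cor1} is proved.

For Corollary \ref{Cor2}, choose for each $i$ an $n$-tuple of $v_i$-units whose residues are algebraically independent over $k$. These tuples and a finite set of generators of $\mathcal K/K$ define a $\mathcal K$-point of a product of projective spaces over $R$. The normalization $X$ of the closure of this point is a model with function field $\mathcal K$. The centre of $v_i$ on $X$ has dimension $n$, so $v_i=\ord_{E_i}/e_{E_i}$ for a component $E_i$ of $X_k$. Apply Theorem \ref{ThC} with $S=\{E_1,\dots,E_r\}$. The affine coordinates of $\PP^n_R$ give the required transcendence basis.

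\medskip
We close by justifying Remark \ref{rem} (1), using an instance of Koll\'ar's construction.

\begin{example}\label{ex}
Let $P\to\Delta$ be a family of polarized abelian surfaces such that $P_0$ is simple of Picard number two and the very general fibre has Picard number one. We regard $P$ as a model over $R=\C\{t\}$. Let $Z\subset P_0$ be a smooth ample curve whose class is not proportional to the polarization. Let $X$ be the blowup of $P$ along $Z$, so that $X_k=P_0+E$. We claim that no model $Y$ with $Y_K=X_K$ has $E$ as its only component.

Suppose that $Y$ is such a model, with an ample line bundle $H$. Extend $H_K$ to a line bundle on $P$, and let $D$ be its pullback to $X$, written additively. The class $D_0:=D|_{P_0}$ is a positive multiple of the polarization. After rescaling the identification $H_K\cong D_K$ by a power of $t$, we have
$$H^0(Y,H^{\otimes m})=\{s\in H^0(X_K,mD):\ord_Es\ge0\}.$$
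These modules form a finitely generated $R$-algebra. So the supremum $\lambda$ of $-\ord_{P_0}(s)/m$, taken over the non-zero homogeneous elements $s$ of degree $m\ge1$, is attained by a generator. In particular, $\lambda$ is rational.

Put $\theta:=\sup\{c:D_0-cZ\text{ is nef}\}$. The class $D_0-\theta Z$ is non-zero and nef, with square zero. Since $P_0$ contains no elliptic curve, $\theta$ is irrational. We show that $\lambda=\theta$, which is a contradiction.

If $\ord_{P_0}s=-a$ and $\ord_Es\ge0$, then $s$ restricts on $P_0$ to a non-zero section of $mD_0-aZ$. Effective divisors on an abelian surface are nef, so $a\le m\theta$. Thus $\lambda\le\theta$.

Conversely, let $0<c<\theta$ be rational. Then $D+cP_0$ is ample on $P_0$. The cone of curves of the ruled surface $E$ is spanned by a fibre and by the section $P_0\cap E$, which has self-intersection $-Z^2<0$. On these curves, $D+cP_0$ has the positive degrees $c$ and $(D_0-cZ)\cdot Z$. Hence $D+cP_0$ is ample on $X$. A general section of a sufficiently divisible multiple of it shows that $\lambda\ge c$. Thus $\lambda=\theta$.
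\end{example}

\begin{thebibliography}{GMP}

\bibitem[Be]{Be}
O.~Benoist, Le th\'eor\`eme de Bertini en famille, Bull. Soc. Math. France \textbf{139} (2011), 555--569.

\bibitem[BLR]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, N\'eron models, Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer, 1990.

\bibitem[BFJ]{BFJ}
S.~Boucksom, C.~Favre and M.~Jonsson, Solution to a non-Archimedean Monge--Amp\`ere equation, J. Amer. Math. Soc. \textbf{28} (2015), 617--667.

\bibitem[BJ]{BJ}
S.~Boucksom and M.~Jonsson, Non-Archimedean Green's functions and Zariski decompositions, C. R. Math. Acad. Sci. Paris \textbf{362} (2024).

\bibitem[CRT]{CRT}
J.~Chen, S.~Rao and I-H.~Tsai, Characterization of fiberwise bimeromorphism and specialization of bimeromorphic types I: locally Moishezon case, arXiv:2506.12670.

\bibitem[GMP]{GMP}
B.~Green, M.~Matignon and F.~Pop, On the local Skolem property, J. Reine Angew. Math. \textbf{458} (1995), 183--199.

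\bibitem[Hi]{Hi}
H.~Hironaka, Flattening theorem in complex-analytic geometry, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[HS]{HS}
R.~H\"ubl and I.~Swanson, Discrete valuations centered on local domains, J. Pure Appl. Algebra \textbf{161} (2001), 145--166.

\bibitem[Jo]{Jo}
J.-P.~Jouanolou, Th\'eor\`emes de Bertini et applications, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[Kn]{Kn}
D.~Knutson, Algebraic spaces, Lecture Notes in Math. \textbf{203}, Springer, 1971.

\bibitem[Ko]{Ko}
J.~Koll\'ar, Moishezon morphisms, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2102.02614.

\bibitem[LM]{LM}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Po]{Po}
M.~Polzin, Prolongement de la valeur absolue de Gauss et probl\`eme de Skolem, Bull. Soc. Math. France \textbf{116} (1988), 103--132.

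\bibitem[Re]{Re}
D.~Rees, Izumi's theorem, in: Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 407--416.

\end{thebibliography}

\end{document}
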